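\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Essential orders via orthogonal bases]
{Essential orders via orthogonal bases\\
and regular blocks of $\mathcal{S}$-subcategories in $\mathcal{O}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mazorchuk and Persson Westin
that a standardly stratified algebra with a simple preserving duality has
only one essential order. The standard modules form an orthogonal
basis of a lattice which does not depend on the order, and such a basis
is unique up to signs. We also prove their classification of regular blocks of
$\mathcal{S}$-subcategories in $\mathcal{O}$ without case analysis.
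\end{abstract}

\maketitle

\section{Introduction and overview of the results}\label{s1}

{\em Quasi-hereditary algebras}, see \cite{CPS1}, and the more general
{\em standardly stratified algebras}, see \cite{CPS2}, axiomatize the way
in which projective modules in the BGG category $\mathcal{O}$ are built
from Verma modules. Both notions involve a partial order on the simple modules, and
different orders on one algebra may produce different standard modules.
Coulembier showed in \cite[Theorem~2.1.1]{Co} that this cannot happen for
a quasi-hereditary algebra with a simple preserving duality.
Mazorchuk and Persson Westin extended his result to standardly stratified
algebras in \cite[Theorem~2]{MPW}.

Both proofs are inductive and rely on BGG reciprocity. The one in
\cite{MPW} uses, in addition, that the duality makes the algebra properly
stratified. It recognizes maximal elements of the order by inequalities
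between Cartan numbers and then passes to a stratified quotient algebra.

The main purpose of this note is to prove the theorem of \cite{MPW} directly
from the definitions, see Theorem~\ref{thm1} in Subsection~\ref{s2.3}.
The duality makes the form $\dim\Hom(P,Q)$ on projective modules symmetric.
For any stratifying order, the Gram matrix of the standard modules is
triangular, so symmetry forces it to be diagonal. Two stratifying orders thus give
two orthogonal bases of one positive definite lattice, and a three-line
argument shows that these agree. No induction, reciprocity, proper
stratification or quotient algebra is needed.

The two ingredients have well-known relatives. Orthogonality of standard modules
is a form of the factorization of the Cartan matrix usually derived from
BGG reciprocity, compare \cite[Section~1.2]{Co}. Uniqueness of orthogonal bases
is the easiest case of the Eichler--Kneser theorem on decompositions of
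lattices, see \cite{Ei,Kn}. The divisibility on which it rests appears,
for a maximal element of the order, in the proof of \cite[Lemma~3]{MPW}.

In \cite[Theorem~6]{MPW}, uniqueness of the essential order is applied to
classify the regular blocks of the {\em $\mathcal{S}$-subcategories in
$\mathcal{O}$} from \cite{FKM}. That proof also needs a type-by-type
comparison of the cardinalities of Weyl groups and the classification of isomorphic
Bruhat posets from \cite{Co}. In Section~\ref{s3}, which is independent of
Section~\ref{s2}, we give a uniform proof using neither, see
Theorem~\ref{thm4} in Subsection~\ref{s3.2}. As in \cite{MPW}, we first
recover the coinvariant algebra, using the results of Soergel \cite{So}. We then
read off the reflecting hyperplanes from this algebra, and the parabolic
subgroup from annihilators of Soergel modules.

\section{Essential order in the presence of a duality}\label{s2}

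\subsection{Standard modules}\label{s2.1}

Let $A$ be a finite dimensional algebra over an arbitrary field $\Bbbk$.
Modules are finite dimensional left modules. We write $L_\lambda$,
$\lambda\in\Lambda$, for the simple modules, $P_\lambda$ for their projective
covers and $I_\lambda$ for their injective envelopes.
For every module $M$, exactness of $\Hom(P_\lambda,-)$ and
$\Hom(-,I_\lambda)$ gives
\begin{equation}\label{eq1}
\dim\Hom(P_\lambda,M)=[M:L_\lambda]\cdot\dim\End(L_\lambda)
=\dim\Hom(M,I_\lambda).
\end{equation}

Given a partial order $\prec$ on $\Lambda$, the {\em standard module}
$\Delta_\lambda$ is the largest quotient of $P_\lambda$ whose composition
factors $L_\mu$ all satisfy $\mu\preceq\lambda$. The {\em proper costandard
module} $\overline{\nabla}_\lambda$ is the largest submodule of $I_\lambda$
which satisfies the same condition and contains $L_\lambda$ with multiplicity one.
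The pair $(A,\prec)$ is {\em standardly stratified} if, for every $\lambda$,
the kernel of $P_\lambda\twoheadrightarrow\Delta_\lambda$ is filtered by
modules $\Delta_\mu$ with $\mu\succ\lambda$.

\subsection{Duality and the essential order}\label{s2.2}

The {\em essential order} $\prec_e$ of a standardly stratified algebra
$(A,\prec)$ is generated by the relations $\mu\preceq_e\lambda$, where
$L_\mu$ is a composition factor of $\Delta_\lambda$ or of
$\overline{\nabla}_\lambda$.

A {\em simple preserving duality} is a contravariant self-equivalence $\star$
of $A$-mod with $L_\lambda^\star\cong L_\lambda$ for all $\lambda$. It need
not be $\Bbbk$-linear or involutive. It preserves composition
multiplicities and sends $I_\lambda$ to $P_\lambda$. Hence
$\overline{\nabla}_\lambda^\star$ is a quotient of $P_\lambda$ with composition
factors indexed by elements $\mu\preceq\lambda$, that is, a quotient of
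$\Delta_\lambda$. So, if there is such a duality, the composition
factors of the standard modules alone generate $\prec_e$.

\subsection{Uniqueness}\label{s2.3}

The following statement is \cite[Theorem~2]{MPW}.

\begin{theorem}\label{thm1}
Suppose that $A$-mod has a simple preserving duality and that $A$ is
standardly stratified for two partial orders $\prec^1$ and $\prec^2$.
Then both orders define the same standard modules, and
${\prec^1_e}={\prec^2_e}$.
\end{theorem}

The proof uses two lemmata. Let $K$ be the subgroup of the
Grothendieck group of $A$-mod generated by the classes $[P_\lambda]$.
Fix, for the moment, one order $\prec$ for which $A$ is standardly stratified.
By definition,
\begin{equation}\label{eq2}
[P_\lambda]\in[\Delta_\lambda]+\sum_{\nu\succ\lambda}\mathbb{Z}_{\geq0}[\Delta_\nu],
\qquad\text{and hence}\qquad
[\Delta_\lambda]\in[P_\lambda]+\sum_{\nu\succ\lambda}\mathbb{Z}[P_\nu].
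\end{equation}
The $[\Delta_\lambda]$ are linearly independent, being triangular with
non-zero diagonal in terms of the $[L_\lambda]$. Therefore both
$\{[\Delta_\lambda]\}$ and $\{[P_\lambda]\}$ are $\mathbb{Z}$-bases of $K$.
We may thus define a bilinear form on $K$ by
\[
\langle[P_\lambda],[M]\rangle=\dim\Hom(P_\lambda,M),
\qquad\text{whenever }[M]\in K.
\]
Neither $K$ nor this form depends on $\prec$.

\begin{lemma}\label{lem2}
If $A$-mod has a simple preserving duality, then $\langle-,-\rangle$ is
symmetric and positive definite, and $\{[\Delta_\lambda]\}$ is an orthogonal
basis of $K$.
\end{lemma}

\begin{proof}
The duality gives $[P_\mu]=[I_\mu]$, so symmetry follows from \eqref{eq1}:
\[
\dim\Hom(P_\lambda,P_\mu)=\dim\Hom(P_\lambda,I_\mu)=\dim\Hom(P_\mu,P_\lambda).
\]
Suppose that $\lambda=\mu$ or $\lambda\not\preceq\mu$. Then no $L_\nu$ with
$\nu\succ\lambda$ occurs in $\Delta_\mu$, and the second half of \eqref{eq2} yields
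\[
\langle[\Delta_\lambda],[\Delta_\mu]\rangle=\dim\Hom(P_\lambda,\Delta_\mu).
\]
This is positive if $\lambda=\mu$ and zero if $\lambda\not\preceq\mu$.
By symmetry, the pairing also vanishes if $\mu\not\preceq\lambda$.
Hence it vanishes for all $\lambda\neq\mu$.
\end{proof}

\begin{lemma}\label{lem3}
Let $u$ and $v$ be members of two orthogonal $\mathbb{Z}$-bases of a
positive definite lattice. If $\langle u,v\rangle>0$, then $u=v$.
\end{lemma}

\begin{proof}
Expanding $v$ in the basis containing $u$ shows that $\langle u,v\rangle$ is
an integer multiple of $\langle u,u\rangle$. Thus
$\langle u,v\rangle\geq\langle u,u\rangle$, and likewise
$\langle u,v\rangle\geq\langle v,v\rangle$. Adding these inequalities gives
$\langle u-v,u-v\rangle\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Write $\Delta^i_\lambda$ for the standard modules of $\prec^i$, and fix $\lambda$.
Since $\langle[P_\lambda],[\Delta^1_\lambda]\rangle>0$ and $P_\lambda$ is
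filtered by modules $\Delta^2_\mu$, there is $\mu$ such that
$\langle[\Delta^2_\mu],[\Delta^1_\lambda]\rangle>0$. By
Lemmata~\ref{lem2} and~\ref{lem3},
\[
[\Delta^1_\lambda]=[\Delta^2_\mu].
\]
The expansion of the right hand side in simple modules involves $[L_\mu]$,
so $\mu\preceq^1\lambda$. By \eqref{eq2}, its expansion in projective modules involves
$[P_\mu]$, so $\mu\succeq^1\lambda$, again by \eqref{eq2}. Hence $\mu=\lambda$.

Thus $\Delta^1_\lambda$ and $\Delta^2_\lambda$ have the same composition
multiplicities. By maximality, each is a quotient of the other, and so they
coincide. By Subsection~\ref{s2.2}, the essential orders coincide as well.
\end{proof}

Note that equality of the standard modules was deduced solely from the
symmetry of the matrix $\big(\dim\Hom(P_\lambda,P_\mu)\big)$.

\section{Regular blocks of $\mathcal{S}$-subcategories in $\mathcal{O}$}\label{s3}

\subsection{Category $\mathcal{O}$ and Soergel modules}\label{s3.1}

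Let $\mathfrak{g}$ be a simple finite dimensional complex Lie algebra with Weyl group $W$,
set of simple reflections $\Sigma$ and longest element $w_0$. For $w\in W$, let
$L_w$ be the simple module of highest weight $w\cdot0$ in the principal block
$\mathcal{O}_0$, and let $P_w$ be its projective cover. The module $P_{w_0}$
is the injective envelope of $L_{w_0}$, and every $P_w$ embeds into a direct
sum of copies of $P_{w_0}$, see \cite[Chapters~3 and~4]{Hu}.

Let $E$ be the Euclidean space spanned by the roots, and let
$\omega_s\in E$, $s\in\Sigma$, be the fundamental weights. Since the root
system is irreducible, $(\omega_s,\omega_t)>0$ for all $s,t$, see \cite{LT}.
Extend the scalar product bilinearly to $V=E\otimes_{\mathbb{R}}\mathbb{C}$.
The {\em coinvariant algebra} $\mathtt{C}$ is the quotient of $\Sym(V)$ by the ideal
generated by the homogeneous $W$-invariants of positive degree. We grade it
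so that $\mathtt{C}_1=V$. Its top degree is the number $N$ of positive roots,
and $\mathtt{C}_N$ is the sign representation of $W$. If $s\in\Sigma$
corresponds to the simple root $\alpha$, then $\mathtt{C}$ is free, with basis
$1,\alpha$, over the subalgebra $\mathtt{C}^s$ of $s$-invariants. For these facts, see \cite{Hi}.

For a reduced expression $w=s_1\cdots s_k$, decompose the graded $\mathtt{C}$-module
\[
\mathtt{C}\otimes_{\mathtt{C}^{s_k}}\cdots\otimes_{\mathtt{C}^{s_2}}
\mathtt{C}\otimes_{\mathtt{C}^{s_1}}\mathbb{C}
\]
into indecomposable graded summands. Its degree zero part is spanned by
$1\otimes\cdots\otimes1$, and we denote by $D_w$ the summand containing this
vector. We need the following results of \cite{So}, see also
\cite[Section~4]{EW} for this description of $D_w$:
\begin{itemize}
\item there is an isomorphism $\End(P_{w_0})\cong\mathtt{C}$ under which
$\Hom(P_{w_0},P_w)\cong D_w$ for all $w$;
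\item the functor $\Hom(P_{w_0},-)$ from $\mathcal{O}_0$ to
$\mathtt{C}$-modules is fully faithful on projective modules.
\end{itemize}

\subsection{The classification}\label{s3.2}

Let $G$ be the parabolic subgroup of $W$ generated by $J\subseteq\Sigma$, and let
$X_G$ consist of all $w\in W$ such that $sw<w$ for every $s\in J$.
The regular block $\mathcal{S}(W,\{e\},G)$ is the Serre quotient of
$\mathcal{O}_0$ by the $L_w$ with $w\notin X_G$. Equivalently, it is the
category of finite dimensional modules over
$\End(\bigoplus_{w\in X_G}P_w)^{\mathrm{op}}$. The quotient functor $\Phi$ is exact.
It is fully faithful on the $P_w$ with $w\in X_G$, and their images are the
indecomposable projective objects.

Primes will refer to a second simple Lie algebra and a parabolic subgroup of
its Weyl group. The following statement is \cite[Theorem~6]{MPW}.

\begin{theorem}\label{thm4}
The categories $\mathcal{S}(W,\{e\},G)$ and $\mathcal{S}(W',\{e\},G')$ are
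equivalent if and only if some isomorphism of Coxeter systems $W\to W'$
takes $G$ to $G'$.
\end{theorem}

Again there are two lemmata. The first is a rigidity statement of the kind
proved by Papadima for cohomology rings of flag manifolds, see \cite{Pa}.
The expression for $x^N$ in its proof is the classical degree formula for
flag varieties.

\begin{lemma}\label{lem5}
Let $\phi:V\to V'$ be the degree one part of an isomorphism
$\mathtt{C}\to\mathtt{C}'$ of graded $\mathbb{C}$-algebras. Then some scalar multiple
of $\phi$ restricts to an isometry $E\to E'$ which matches the reflecting
hyperplanes of $W$ with those of $W'$.
\end{lemma}

\begin{proof}
Since $V$ is a non-trivial simple $W$-module, the kernel of
$\Sym^2(V)\to\mathtt{C}_2$ is spanned by $\sum_i e_i^2$, where $\{e_i\}$ is an
orthonormal basis of $E$. After rescaling $\phi$, we therefore have
$\sum_i\phi(e_i)^2=\sum_i(e'_i)^2$ in $\Sym^2(V')$. This means that
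$\phi$ preserves the bilinear forms.

Consider the polynomial function $x\mapsto x^N\in\mathtt{C}_N\cong\mathbb{C}$
of degree $N$ on $V$. It is non-zero because $N$-th powers span $\Sym^N(V)$.
It changes sign under every reflection, so it vanishes on all $N$ hyperplanes
$\alpha^\perp$ and is proportional to $\prod_{\alpha>0}(x,\alpha)$.
Thus the union of these hyperplanes is $\{x\in V:x^N=0\}$.
Comparing top degrees gives $N=N'$, so $\phi$ matches the two sets of
hyperplanes. Hence, for every root $\alpha$, we have $\phi(\alpha)=c\alpha'$ for some root
$\alpha'$. Here $c^2=(\alpha,\alpha)/(\alpha',\alpha')>0$, so $c$ is real
and $\phi(E)=E'$.
\end{proof}

\begin{lemma}\label{lem6}
The space $V_w:=\{x\in V:xD_w=0\}$ is spanned by those $\omega_s$ for which
$s$ does not occur in a reduced expression $w=s_1\cdots s_k$.
\end{lemma}

\begin{proof}
These $\omega_s$ span the common fixed space of $s_1,\dots,s_k$. A vector in
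this space passes through all the tensor signs, and hence annihilates $D_w$.

Conversely, let $s\in\Sigma$ correspond to the simple root $\alpha$, and write
$x\in V$ as $x_0+c\alpha$ with $x_0$ fixed by $s$. If $m$ is a non-zero element
of a $\mathtt{C}$-module $M$, then, in $\mathtt{C}\otimes_{\mathtt{C}^s}M$,
we have $1\otimes m\neq0$ and
\[
x(1\otimes m)=1\otimes x_0m+\alpha\otimes cm.
\]
This vanishes only if $s$ fixes $x$ and $xm=0$. Applying this $k$ times, we see that
$x(1\otimes\cdots\otimes1)=0$ forces $x$ to be fixed by all the $s_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
By Subsection~\ref{s3.1}, the category $\mathcal{S}(W,\{e\},G)$ is described by the algebra
$\End_{\mathtt{C}}(\bigoplus_{w\in X_G}D_w)^{\mathrm{op}}$. This algebra
is constructed from $J$ and the reflection representation of $(W,\Sigma)$.
The ``if'' part follows.

Conversely, suppose that we are given an equivalence. The object $\Phi P_{w_0}$ is
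injective and every $\Phi P_w$ embeds into a sum of copies of it. So it is the
only indecomposable projective-injective object, and the equivalence
sends it to its primed counterpart. We obtain a ring isomorphism
$f:\mathtt{C}\to\mathtt{C}'$, together with a bijection $w\mapsto w'$ from
$X_G$ to $X_{G'}$ which records the images of the indecomposable projective objects.
Since $D_w\cong\Hom(\Phi P_{w_0},\Phi P_w)$, the map $f$ takes the
annihilator of $D_w$ onto that of $D'_{w'}$.

These annihilators are graded ideals, and the $i$-th power of the radical of
$\mathtt{C}$ is $\mathtt{C}_{\geq i}$. Passing to the associated graded
rings, we get a graded isomorphism $\mathtt{C}\to\mathtt{C}'$ whose degree one
part $\phi$ satisfies
\begin{equation}\label{eq3}
\phi(V_w)=V'_{w'}\qquad\text{for all }w\in X_G.
\end{equation}
We may assume that this isomorphism is $\mathbb{C}$-linear. Indeed, it acts
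on $\mathtt{C}_0=\mathbb{C}$ by a field automorphism $\sigma$. As $W$ acts by
integer matrices in the basis $\{\omega_s\}$, we can precompose with the automorphism of
$\mathtt{C}$ which fixes all $\omega_s$ and acts by $\sigma^{-1}$ on scalars.
By Lemma~\ref{lem6}, this preserves \eqref{eq3}. After rescaling, we may also
assume that $\phi$ is an isometry as in Lemma~\ref{lem5}.

Every $s\in J$ occurs in the reduced expressions of every $w\in X_G$. On the other hand, for
$s\notin J$, the longest element of the subgroup generated by
$\Sigma\setminus\{s\}$ belongs to $X_G$. By Lemma~\ref{lem6}, the
one-dimensional spaces among the $V_w$, $w\in X_G$, are therefore exactly the
lines $\mathbb{C}\omega_s$ with $s\notin J$. So \eqref{eq3} gives a bijection
$s\mapsto s'$ from $\Sigma\setminus J$ to $\Sigma'\setminus J'$ such that
$\phi(\omega_s)=c_s\omega'_{s'}$, with $c_s$ real and non-zero. Scalar products of
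fundamental weights are positive, so all $c_s$ have the same sign. Replacing
$\phi$ by $-\phi$ if necessary, we make them positive.

The weight $\omega=\sum_{s\notin J}\omega_s$ is dominant with stabilizer $G$,
and $\phi(\omega)$ is now dominant with stabilizer $G'$. Choose $y\in W'$ such
that $\psi=y\phi$ maps the dominant chamber of $E$ onto that of $E'$.
Then $\psi(\omega)$ and $\phi(\omega)$ are dominant and lie in one $W'$-orbit,
so they are equal. Conjugation by the isometry $\psi$ matches the reflections in the walls
of the two chambers, and hence is an isomorphism of Coxeter systems $W\to W'$.
It takes the stabilizer $G$ of $\omega$ to the stabilizer $G'$ of $\psi(\omega)$.
\end{proof}

\end{document}
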